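\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\la}{\bar\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sla}{\slashed}
\begin{document}

\begin{center}
{\bf CAN $\bar\Lambda$ AND THE HEAVY QUARK KINETIC ENERGY\\[2mm]
BE MEASURED WITHOUT POWER CORRECTIONS\,?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Determinations of $\la$ and $\mu_\pi^2$ from inclusive semileptonic B decays, from that of Chernyak \cite{C} to the present global fits, truncate the heavy quark expansion. The remaining matrix elements are fitted, modelled or neglected.

We derive sum rules in which these matrix elements cancel to all orders in $1/m_b$ and $1/m_c$, at zeroth order in $\alpha_s$. The mean lepton pair energy at fixed $q^2$, weighted with the structure function $W_2$, is exactly linear in $q^2$. Continued to $q^2=m_b^2+m_c^2$, it equals $m_b-(\mu_\pi^2-\mu_G^2)/2m_b$. A second sum rule, which uses the $\tau$ mode, gives $m_b^2+m_c^2$ exactly. With light leptons only, $m_b$ follows to any prescribed order up to one matrix element, whose effect is a few MeV. A lower cut on the lepton energy adds no power corrections. No new fit to data is made.

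\bigskip\noindent{\bf 1.}

The values
\begin{equation}
\la=(280\pm40)\ {\rm MeV},\qquad \mu_\pi^2=(0.14\pm0.03)\ {\rm GeV}^2
\end{equation}
were extracted in \cite{C}, in a Borel resummed pole scheme, from the electron spectrum ratios introduced in \cite{GKLW}. Two effects had to be estimated there: the secondary electrons, and the third order power corrections. Both are amplified, because the ratios give nearly parallel bands in the $(\la,\mu_\pi^2)$ plane \cite{C,GK}.

Today the third order terms are fitted. For instance, Finauri and Gambino \cite{FG} obtain in the kinetic scheme (in GeV units)
\begin{equation}\label{fit}
\begin{gathered}
m_b=4.573(12),\qquad \mu_\pi^2=0.454(43),\qquad \mu_G^2=0.288(49),\\
\rho_D^3=0.176(19),\qquad \rho_{LS}^3=-0.113(90).
\end{gathered}
\end{equation}
A more recent analysis is \cite{FMPV}. The difficulty has thereby moved to higher orders. There are nine new matrix elements at order $1/m_b^4$ and eighteen at order $1/m_b^5$, some with coefficients $\sim1/(m_b^3m_c^2)$ \cite{MTU}. In \cite{GHT} they were found to affect $|V_{cb}|$ only slightly. The central value of $\mu_\pi^2$, however, was $0.465$ without them, $0.506$ with them fixed by a model, and $0.432$ with them fitted using model priors. This spread exceeds the error in Eq.(\ref{fit}).

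Two partial remedies are known. Lepton energy weights can be tuned to suppress the third order terms \cite{BT}. Reparametrization invariance reduces the number of parameters in the $q^2$ moments \cite{MV,FMV}, though new ones still appear as the order grows. The small velocity sum rules for the kinetic energy \cite{BGSUV,BSUV} also receive power corrections.

Below we construct observables for which the whole tree level series of such corrections is absent. The main results are Eqs.(\ref{K}) and (\ref{mass}). The method is related to old work on deep inelastic scattering: the Adler sum rule \cite{A}, the fixed pole with residue $\av{1/x}$ \cite{BCG}, and especially the paper of Jaffe and Llewellyn Smith \cite{JL}. These authors related quark masses and the sigma term to scattering data, assuming for the sigma term that fixed pole residues are polynomials in $q^2$. For heavy quark decay we prove the polynomiality, and all the integrals lie inside the decay region.

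\bigskip\noindent{\bf 2.}

We first collect the standard formulae \cite{MW,GK}. Let $v$ be the meson velocity, $q$ the lepton pair momentum, $\nu=v\cdot q$, and
\begin{equation}
P_\mu=iD_\mu=m_bv_\mu+\pi_\mu,\qquad
\av{X}=\frac{\langle B|\,\bar b\,X\,b\,|B\rangle}{2M_B}.
\end{equation}
The fields and the states are those of full QCD. Apart from Lorentz invariance and parity, we use only current conservation and the equation of motion:
\begin{equation}\label{eom}
\av{\gamma^\mu}=v^\mu,\qquad \av{\sla PX}=\av{X\sla P}=m_b\av{X}.
\end{equation}

As in the global fits, the parameters are defined at the physical quark mass:\footnote{They tend to the parameters of the static theory as $m_b\to\infty$. The nonlocal correlators $\Delta_i$ of \cite{C} enter only if one converts to that limit. Our $\mu_\pi^2$ and $\mu_G^2$ contain the full covariant derivative, as in \cite{MV}. The relation to the definition with spatial derivatives is given in Sect.~4.}
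\begin{equation}
\la=M_B-m_b,\qquad \mu_\pi^2=-\av{\pi^2},\qquad
\mu_G^2=\av{-i\sigma^{\alpha\beta}\pi_\alpha\pi_\beta}.
\end{equation}
The kinetic energy of the quark, including its Pauli term, is $K/2m_b$, where
\begin{equation}
K=\mu_\pi^2-\mu_G^2=-\av{\sla\pi\sla\pi}.
\end{equation}
By Eq.(\ref{eom}), $\av{\sla\pi\sla\pi}=m_b^2\av{(1-\sla v)^2}=2m_b^2(\av1-1)$. This gives the known identity (see \cite{MV})
\begin{equation}\label{sigma}
\Sigma\equiv m_b\av1=m_b-\frac{K}{2m_b}.
\end{equation}

At zeroth order in $\alpha_s$ the forward amplitude is
\begin{align}
T^{\mu\nu}&=\av{\gamma^\mu P_L\,S\,\gamma^\nu P_L}\nonumber\\
&=-g^{\mu\nu}T_1+v^\mu v^\nu T_2-i\epsilon^{\mu\nu\alpha\beta}v_\alpha q_\beta T_3
+q^\mu q^\nu T_4+(q^\mu v^\nu+v^\mu q^\nu)T_5,
\end{align}
where $P_{L,R}=(1\mp\gamma_5)/2$ and $S$ is the charm propagator in the gluon field:
\begin{equation}\label{S}
S=\frac1{\sla P-\sla q-m_c}=\sum_{j\ge0}(-S_0\sla\pi)^jS_0,\qquad
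S_0=\frac{m_b\sla v-\sla q+m_c}{\Delta},
\end{equation}
\begin{equation}
\Delta=2m_b(\nu_0-\nu)+i0,\qquad \nu_0=\frac{m_b^2-m_c^2+q^2}{2m_b}.
\end{equation}
The $\pi_\mu$ do not commute. The series (\ref{S}) generates all tree level power corrections, including those with inverse powers of $m_c$.

We call a relation \emph{exact} if, for every $N$, it holds up to matrix elements with more than $N$ factors of $\pi$. All steps below are linear in the matrix elements and are made at a fixed, arbitrary $N$. Convergence of the series is not assumed.

The structure functions are $W_i=-{\rm Im}\,T_i/\pi$. We also need $T_S=q_\mu q_\nu T^{\mu\nu}$ and the corresponding $W_S$. At fixed $N$ and $q^2$, each $T_i$ is a rational function of $\nu$ whose only pole is at $\nu_0$. Thus $W_i$ is a finite sum of $\delta(\nu-\nu_0)$ and its derivatives, and at large $\nu$
\begin{equation}\label{disp}
T_i=\text{polynomial in }\nu-\sum_{n\ge0}\frac1{\nu^{n+1}}\int d\nu'\,\nu'^{\,n}\,W_i(\nu',q^2).
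\end{equation}
For $0\le q^2<(m_b-m_c)^2$ one has $\nu_0>\sqrt{q^2}$. The integrals in Eq.(\ref{disp}) are then integrals over the physical decay region. Our observables are
\begin{equation}
I_n(q^2)=\frac{\int d\nu\,\nu^n\,W_2}{\int d\nu\,W_2},\qquad
J(q^2)=\frac{\int d\nu\,W_S}{\int d\nu\,W_2}.
\end{equation}

They are measured as follows. For a massless lepton of energy $E$,
\begin{equation}\label{rate}
\frac{d\Gamma}{dq^2d\nu\,dE}=\frac{G_F^2|V_{cb}|^2}{2\pi^3}
\Bigl[q^2W_1+\Bigl(2E(\nu-E)-\frac{q^2}2\Bigr)W_2+q^2(2E-\nu)W_3\Bigr],
\end{equation}
with $|2E-\nu|\le|\vec q\,|$. This is quadratic in $E$, and only $W_2$ multiplies $E^2$. Take any interval $[E_0-h,E_0+h]$ in the allowed range and put $\xi=(E-E_0)/h$. Then
\begin{equation}\label{proj}
G_F^2|V_{cb}|^2\,W_2=-\frac{15\pi^3}{4h^3}\int_{E_0-h}^{E_0+h}dE\;
\frac{3\xi^2-1}2\;\frac{d\Gamma}{dq^2d\nu\,dE}.
\end{equation}
The function $W_S$ requires the $\tau$ mode. With $z=m_\tau^2/q^2<1$, the integrated lepton tensor is proportional to $(1-z)^2[(1+z/2)(q^\mu q^\nu-q^2g^{\mu\nu})+(3z/2)q^\mu q^\nu]$. Hence
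\begin{equation}
\frac{d\Gamma_\tau}{dq^2d\nu}=(1-z)^2\Bigl[\Bigl(1+\frac z2\Bigr)\frac{d\Gamma}{dq^2d\nu}
+\frac{G_F^2|V_{cb}|^2}{4\pi^3}\,z\,|\vec q\,|\,W_S\Bigr].
\end{equation}
The factor $|V_{cb}|^2$ cancels in $I_n$ and $J$, and no quark mass enters their definition.

\bigskip\noindent{\bf 3.}

By Eq.(\ref{disp}), we need the expansion of $T_2$ and $T_S$ at large $\nu$. Choose null vectors $n,\bar n$ with $n+\bar n=2v$ such that
\begin{equation}
q=\tfrac12(t\,n+s\,\bar n),\qquad \nu=\tfrac12(s+t),\qquad q^2=st.
\end{equation}
Write $a^+=n\cdot a$ and $a^-=\bar n\cdot a$ for any vector $a$. Introduce
\begin{equation}
w=\frac1\nu,\qquad x=\frac{q^2}{2\nu}=s\Bigl(1-\frac{ws}2\Bigr).
\end{equation}
The change from $(w,s)$ to $(w,x)$ is analytic and invertible near the origin, and $x=s$ at $w=0$. Call a function \emph{regular} if it is analytic there. For a regular function, the substitution $x=q^2w/2$ gives
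\begin{equation}\label{lemma}
\sum_{j,k\ge0}f_{jk}\,w^jx^k=\sum_{n\ge0}\frac1{\nu^n}\sum_{k=0}^nf_{n-k,k}\Bigl(\frac{q^2}2\Bigr)^k.
\end{equation}
So the coefficient of $\nu^{-n}$ is a polynomial in $q^2$ of degree at most $n$. Its highest term is fixed by the value of the function at $w=0$.

The propagator is regular. Indeed, $\Delta=(m_b-s)(m_b-t)-m_c^2$ and $t=2/w-s$. Multiplied by $w$, the numerator and denominator of $S_0$ become polynomials in $w$ and $s$. At $w=0$ they equal $-\gamma^+$ and $-2(m_b-s)$. Every term of Eq.(\ref{S}) is therefore regular. Since $\gamma^+\sla\pi\gamma^+=2\pi^+\gamma^+$, only one component of $\pi$ survives at $w=0$:
\begin{equation}\label{Slim}
S\big|_{w=0}=\frac{\gamma^+}{2(m_b-s)}\sum_j\Bigl(\frac{-\pi^+}{m_b-s}\Bigr)^j
=\frac{\gamma^+}{2(P^+-s)}.
\end{equation}
We define, again as series in $\pi^+$,
\begin{equation}
a_n=\av{\gamma^+(P^+)^{-n}},\qquad
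F(s)=\Bigl\langle\frac{\gamma^+}{P^+-s}\Bigr\rangle=\sum_{n\ge0}a_{n+1}s^n.
\end{equation}
The $a_n$ are the inverse moments of the light-cone momentum distribution of the b quark, and $a_0=1$. The same matrix elements with an extra $\gamma_5$ vanish, since no pseudoscalar can be built from $v$ and $n$.

Consider first the transverse polarizations. Let $e_{1,2}$ be orthonormal spatial vectors orthogonal to $n$ and $\bar n$. Then $T_1=e_{1\mu}e_{1\nu}T^{\mu\nu}$ is regular. As $\sla e_1\gamma^+\sla e_1=\gamma^+$,
\begin{equation}\label{T1}
T_1\big|_{w=0}=\tfrac14F(x).
\end{equation}
Similarly, $e_{1\mu}e_{2\nu}T^{\mu\nu}=\pm i\,\nu(1-ws)\,T_3$, and $\sla e_1\gamma^+\sla e_2P_L$ equals $\gamma^+P_L$ up to a factor $\pm i$. Hence $\nu T_3$ is regular and equals $\pm F/4$ at $w=0$. The sign is common to all orders, so the free quark value $T_3=1/2\Delta$ fixes it:
\begin{equation}\label{T3}
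\nu T_3\big|_{w=0}=-\tfrac14F(x).
\end{equation}

The scalar and longitudinal polarizations can be treated together. Put
\begin{equation}
\zeta_\lambda=q-\lambda s\,\bar n,\qquad \lambda=0,1.
\end{equation}
Then $\zeta_0=q$, while $\zeta_1\cdot q=0$, $\zeta_1^2=-q^2$ and $(\zeta_1\cdot v)^2=\nu^2-q^2$. Write $\sla q=\sla P-m_c-S^{-1}$ at both vertices and use Eq.(\ref{eom}). Inside the forward matrix element,
\begin{equation}
\begin{aligned}
\sla\zeta_\lambda P_L\,b&=(U_\lambda-S^{-1}P_L)\,b,
&\quad U_\lambda&=m_bP_R-m_cP_L-\lambda s\gamma^-P_L,\\
\bar b\,\sla\zeta_\lambda P_L&=\bar b\,(\bar U_\lambda-P_RS^{-1}),
&\quad \bar U_\lambda&=m_bP_L-m_cP_R-\lambda s\gamma^-P_L.
\end{aligned}
\end{equation}
The propagator cancels in three of the four terms of the product. These contain only the vector current and the scalar density:
\begin{equation}
\av{P_RU_\lambda}=\av{\bar U_\lambda P_L}=\tfrac12(\Sigma-\lambda s),\qquad
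\av{P_RS^{-1}P_L}=\tfrac12(\Sigma-\nu).
\end{equation}
Denoting the fourth term by $R_\lambda=\av{\bar U_\lambda SU_\lambda}$, we obtain
\begin{align}
T_S&=R_0-\tfrac12(\nu+\Sigma),\label{WS}\\
q^2T_1+(\nu^2-q^2)T_2&=R_1-\tfrac12(\nu+\Sigma)+s.\label{WL}
\end{align}
The vertices $U_\lambda,\bar U_\lambda$ do not contain the large component $t$, so $R_0$ and $R_1$ are regular. At $w=0$ the $m_bm_c$ terms drop out of $R_0$, because $P_L\gamma^+P_L=P_R\gamma^+P_R=0$. Eq.(\ref{Slim}) gives
\begin{equation}\label{R}
R_0\big|_{w=0}=\tfrac14(m_b^2+m_c^2)F(x),\qquad
R_1\big|_{w=x=0}=\tfrac14(m_b^2+m_c^2)\,a_1.
\end{equation}
The second equality holds because $R_1=R_0$ at $s=0$.

Now multiply Eq.(\ref{WL}) by $w$:
\begin{equation}
(1-2xw)\,\nu T_2=-\tfrac12-2xT_1+w\bigl(R_1+s-\tfrac12\Sigma\bigr).
\end{equation}
Thus $\nu T_2$ is regular. By Eqs.(\ref{T1}) and (\ref{R}), its Taylor coefficients include
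\begin{equation}
f_{0k}=-\tfrac12a_k\quad(k\ge0),\qquad
f_{10}=\tfrac14(m_b^2+m_c^2)\,a_1-\tfrac12\Sigma.
\end{equation}
It remains to compare Eqs.(\ref{disp}) and (\ref{lemma}). The term $n=0$ gives $\int d\nu\,W_2=1/2$. This is the decay counterpart of the Adler sum rule, and it serves here only as the normalization. For general $n$ we find that $I_n$ is exactly a polynomial:
\begin{equation}\label{poly}
I_n(q^2)=a_n\Bigl(\frac{q^2}2\Bigr)^n+\text{lower powers of }q^2.
\end{equation}
For $n=1$ both coefficients are known:
\begin{equation}\label{line}
I_1(q^2)=\Sigma+\frac{a_1}2\,\bigl(q^2-m_b^2-m_c^2\bigr).
\end{equation}

This is the key relation. Operators of arbitrarily high dimension contribute to $I_1$, but only through the single number $a_1$, and $a_1/2$ is the measured slope. Continue the straight line to $q^2=m_b^2+m_c^2$ and use Eq.(\ref{sigma}). The result is the exact sum rule
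\begin{equation}\label{K}
\boxed{\;\mu_\pi^2-\mu_G^2=2m_b\Bigl[\,m_b-I_1\bigl(q^2=m_b^2+m_c^2\bigr)\Bigr].\;}
\end{equation}
The slope can also be taken from the forward--backward asymmetry, since Eq.(\ref{T3}) gives $\int d\nu\,W_3=a_1/4$. At each physical $q^2$ separately one then has
\begin{equation}\label{single}
\frac{\int d\nu\,\bigl[\nu W_2+(m_b^2+m_c^2-q^2)W_3\bigr]}{\int d\nu\,W_2}
=m_b-\frac{\mu_\pi^2-\mu_G^2}{2m_b}.
\end{equation}

Finally, apply Eq.(\ref{lemma}) to $R_0$, for which $f_{01}=(m_b^2+m_c^2)a_2/4$. By Eqs.(\ref{disp}) and (\ref{WS}), $J$ is exactly linear in $q^2$, with slope $-(m_b^2+m_c^2)a_2/4$. By Eq.(\ref{poly}), the second derivative of $I_2$ is $a_2/2$. The unknown $a_2$ cancels in the ratio, and we get the second exact sum rule:
\begin{equation}\label{mass}
\boxed{\;m_b^2+m_c^2=-\,\frac{2\,J'(q^2)}{I_2''(q^2)}.\;}
\end{equation}

\bigskip\noindent{\bf 4.}

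The cancellation of the third order terms can be checked against the published amplitudes. In units $m_b=1$, Refs.\cite{MW} and \cite{GK} give
\begin{align}
T_2={}&\frac{6+5(\hat\mu_\pi^2-\hat\mu_G^2)+\rho_1+3\rho_2}{6\Delta}\nonumber\\
&+\frac{7\hat\mu_\pi^2\nu+\hat\mu_G^2(2-5\nu)+4\rho_1+6\rho_2-(\rho_1+3\rho_2)\nu}{3\Delta^2}\nonumber\\
&+\frac{4\hat\mu_\pi^2(\nu^2-q^2)+(8\rho_1+12\rho_2)\nu(1-\nu)-6\rho_2q^2}{3\Delta^3}\nonumber\\
&+\frac{8\rho_1(1-\nu)(\nu^2-q^2)}{3\Delta^4}.
\end{align}
Here $\rho_1=\rho_D^3$ and $3\rho_2=\rho_{LS}^3$. The hats denote the effective theory operators, with spatial derivatives, averaged over the physical B meson. A term $A(\nu)/\Delta^k$ contributes
\[
-\frac{(-2)^{-k}}{(k-1)!}\;\partial_\nu^{k-1}\bigl[\nu^nA(\nu)\bigr]_{\nu=\nu_0}
\]
to $\int d\nu\,\nu^nW_2$. This reproduces $\int d\nu\,W_2=1/2$ and gives
\begin{equation}\label{check}
I_1=\nu_0\Bigl(1-\frac{\hat\mu_\pi^2}2+\frac{5\hat\mu_G^2}6-\frac{\rho_1}6-\frac{3\rho_2}2\Bigr)
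-\frac{\hat\mu_G^2+\rho_1}3.
\end{equation}
The point $q^2=m_b^2+m_c^2$ is $\nu_0=1$. There
\[
I_1=1-\tfrac12(\hat\mu_\pi^2-\hat\mu_G^2)-\tfrac12(\rho_1+3\rho_2).
\]
The scalar density can be found independently as $\av1=\partial M_B/\partial m_b$. Eqs.(28) and (29) of \cite{GK} give for it the same expression, as required.\footnote{It follows that $K=\hat\mu_\pi^2-\hat\mu_G^2+(\rho_D^3+\rho_{LS}^3)/m_b+\dots$} Also, Eq.(18) of \cite{GK} gives $-\rho_1/6-3\rho_2/2$ for the third order part of $4\int d\nu\,W_3$. This agrees with $a_1$, which is the bracket in Eq.(\ref{check}).

Next we ask how much can be obtained without the $\tau$ mode. Eq.(\ref{K}) needs $m_b$ only roughly. With the measured line held fixed, Eqs.(\ref{K}) and (\ref{check}) give
\begin{equation}\label{sens}
\frac{\partial K}{\partial m_b}=\frac K{m_b}+2m_b(1-m_ba_1)
\simeq\frac{6\mu_\pi^2-8\mu_G^2}{3m_b},\qquad
\frac{\partial K}{\partial m_c}\simeq-2m_c,
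\end{equation}
and $\partial^2K/\partial m_b^2\simeq-2$. For the central values in Eq.(\ref{fit}), a shift of $m_b$ by 50 MeV changes $K$ by less than $0.005\ {\rm GeV}^2$. A shift of $m_c$ by 10 MeV changes it by about $0.02\ {\rm GeV}^2$.

The mass $m_b$ itself follows from the numbers $a_n$, which are measured exactly through Eq.(\ref{poly}). Choose any reference mass $m_0=m_b+O(\Lambda)$, where $\Lambda$ is the hadronic scale. The operator $y=1-m_0/P^+$ is of order $\Lambda/m_b$, and its moments are
\begin{equation}
d_k=\av{\gamma^+y^k}=\sum_{j=0}^k\binom kj(-m_0)^ja_j.
\end{equation}
Expanding $P^+=m_0/(1-y)$, we have for any $N$
\begin{equation}\label{p12}
\begin{aligned}
p_1&\equiv\av{\gamma^+P^+}=m_0\sum_{k=0}^Nd_k+O(\Lambda^{N+1}/m_b^N),\\
p_2&\equiv\av{\gamma^+(P^+)^2}=m_0^2\sum_{k=0}^N(k+1)\,d_k+O(\Lambda^{N+1}/m_b^{N-1}).
\end{aligned}
\end{equation}
The remainders contain no inverse powers of $m_c$.

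To relate $p_1$ to $m_b$, write $\av{\gamma^\mu\pi^\nu}=\alpha v^\mu v^\nu+\beta g^{\mu\nu}$, so that $p_1=m_b+\alpha$. The trace is
\[
\alpha+4\beta=m_b(\av1-1)=-\frac K{2m_b}.
\]
Put $\pi_0=v\cdot\pi$. From $2v\cdot P=\{\sla v,\sla P\}$ we have $\av{v\cdot P}=m_b$, and so $\av{\pi_0}=K/2m_b$. Define
\begin{equation}\label{rho}
\rho=\av{\sla\pi\,\pi_0\,\sla\pi}=2m_b^2\av{(1-\sla v)\pi_0},
\end{equation}
where the second form follows from Eq.(\ref{eom}). In the static limit $\rho=\rho_D^3+\rho_{LS}^3$. Then
\[
\alpha+\beta=\av{\sla v\pi_0}=\frac K{2m_b}-\frac\rho{2m_b^2}.
\]
Solving for $\alpha$ gives a relation with no further terms:
\begin{equation}\label{mb}
\la=M_B-p_1+\frac{5K}{6m_b}-\frac{2\rho}{3m_b^2}.
\end{equation}
Given $m_c$, Eqs.(\ref{K}), (\ref{p12}) and (\ref{mb}) thus determine $\la$ and $K$ from electrons and muons, to any prescribed order, in terms of the single extra parameter $\rho$. Eq.(\ref{fit}) indicates $\rho\simeq(0.06\pm0.09)\ {\rm GeV}^3$, so that $2\rho/3m_b^2\simeq(2\pm3)$ MeV. By Eq.(\ref{sens}), its effect on $K$ is negligible. The two constraints are also far from parallel: one fixes essentially $K$, and the other essentially $\la$.

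The same data separate $\mu_\pi^2$ from $\mu_G^2$, though not exactly. Average over the direction of $\vec n$ in the rest frame and use $\vec\gamma\cdot\vec\pi=\gamma^0\pi_0-\sla\pi$:
\[
3\av{\gamma^+(\pi^+)^2}
=\av{\gamma^0(3\pi_0^2+\vec\pi^{\,2})+\{\vec\gamma\cdot\vec\pi,\pi_0\}}
=\av{\gamma^0(5\pi_0^2+\vec\pi^{\,2})}-\frac\rho{m_b}.
\]
The squared equation of motion gives $\pi_0b=-\sla\pi\sla\pi\,b/2m_b$. As in Eq.(\ref{rho}), replacing $\gamma^0$ by unity costs two powers of $1/m_b$. Therefore
\begin{equation}
\mu_\pi^2=3\,(p_2-p_1^2)+\frac\rho{m_b}+O(\Lambda^4/m_b^2).
\end{equation}

\bigskip\noindent{\bf 5.}

Taken together, Eqs.(\ref{K}) and (\ref{mass}) read
\begin{equation}\label{final}
\begin{gathered}
{\cal M}^2\equiv-\frac{2J'}{I_2''},\qquad m_b=\sqrt{{\cal M}^2-m_c^2},\\
\la=M_B-m_b,\qquad \mu_\pi^2-\mu_G^2=2m_b\bigl[m_b-I_1({\cal M}^2)\bigr].
\end{gathered}
\end{equation}
The only input besides the decay distributions is $m_c$, or alternatively the ratio $m_c/m_b$. The third order parameters varied in \cite{C}, the 27 parameters modelled in \cite{GHT}, and all those of higher dimension are absent at tree level.

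The secondary electrons studied in \cite{C} can be excluded from the $I_n$ by a cut. Eq.(\ref{proj}) holds on any interval of lepton energies, so the interval may be placed above $E_{\rm cut}$. It is only necessary that $2E_{\rm cut}<\nu+|\vec q\,|$ near $\nu=\nu_0$. The right hand side there falls from $(m_b^2-m_c^2)/m_b\simeq4.3$ GeV at $q^2=0$ to $m_b-m_c\simeq3.5$ GeV at zero recoil. The values of $\nu$ for which the interval closes can be removed by a smooth weight equal to unity near $\nu_0$. Such a weight changes no term of the series, since every term is supported at $\nu_0$.

Three limitations should be kept in mind when comparing with Eq.(\ref{fit}).

First, radiative corrections remain. They shift $I_1$ by terms of order $\alpha_sm_b$, which must be subtracted before the line is continued. They also fix the scheme for the masses and for $K$. To first order and at leading power,
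\begin{equation}
\delta I_n(q^2)=2\int d\nu\,(\nu^n-\nu_0^n)\,W_2^{(1)}(\nu,q^2),
\end{equation}
where $W_2^{(1)}$ is the known one-loop structure function \cite{AGRU}, multiplied by the smooth weight if one is used. The virtual part drops out. The corrections of order $\alpha_s\mu_\pi^2$ and $\alpha_s\mu_G^2$ to $W_{1,2,3}$ are also known \cite{AL}. We have not evaluated these integrals. Matrix elements of higher dimension can return to Eq.(\ref{final}) only with a coefficient of order $\alpha_s$.

Second, as in every inclusive analysis, quark--hadron duality is assumed. The range of hadronic masses integrated over at each $q^2$ must be wide. This favours small and moderate $q^2$ and a moderate $E_{\rm cut}$. The linearity of $I_1$ and the constancy of Eq.(\ref{single}) test this assumption without any model of the power corrections.

Third, the theoretical gain has an experimental price. The point $q^2\simeq22\ {\rm GeV}^2$ lies well beyond the physical range $q^2<12\ {\rm GeV}^2$, and an error of 1 MeV in the continued value of $I_1$ means $0.009\ {\rm GeV}^2$ in $K$. The higher $a_n$ and the $\tau$ sum rule are more demanding still. To our knowledge the required moments at fixed $q^2$ have not been published. We therefore quote no new central values, and do not claim that present data would give a smaller total error than Eq.(\ref{fit}). What is gained over \cite{C} and the later fits is the removal of the tree level truncation error, which no increase in statistics reduces in a truncated analysis.

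\end{document}
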